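# Production matrices and Hankel-total positivity of the higher-order Stirling cycle polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deb and Sokal conjectured that the $r$th-order Stirling cycle polynomials are coefficientwise Hankel-totally positive for every $r$. This is known for $r=1,2$. We prove it for all Hankel minors of size at most 3, for every $r$. For $r=3$ we prove it for minors of arbitrary size whose row indices have a common parity, and for all minors of size 4. The result of arbitrary size comes from a production matrix that is totally positive by the tridiagonal comparison theorem. The other results come from an identity that replaces the powers of a production operator, which need not be totally positive, by products of totally positive integral operators. The full conjecture remains open.

**MSC 2020:** 05A15 (Primary); 05A20, 11B73, 15B48 (Secondary).

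## 1. Introduction and statement of main results

Gantmakher and Krein [7] showed that a real Hankel matrix is totally positive exactly when its entries form a Stieltjes moment sequence. For sequences of polynomials one can ask the stronger question of whether all Hankel minors have nonnegative coefficients. The principal tools for this question are classical and branched continued fractions [6, 11] and, more generally, production matrices [5].

Deb, Dyachenko, Pétréolle and Sokal [2] treated the Laguerre polynomials in this way. They passed to a binomial basis in which the production matrix is quadridiagonal. They then factored it into a bidiagonal matrix and a tridiagonal matrix, the latter being a totally positive matrix plus a nonnegative diagonal. We apply this idea to a conjecture on permutations without short cycles.

### 1.1 The higher-order Stirling cycle polynomials

Fix $r\ge1$ and put $\rho=r-1$. Let $C_{n,k}$ be the number of permutations of $n+\rho k$ letters into $k$ cycles, all of length at least $r$. These are the *$r$th-order Stirling cycle numbers* of Deb and Sokal [4]. They satisfy $C_{0,k}=\delta_{k0}$ and [4, Lemma 1.1]

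$$C_{n+1,k}=(n+\rho k)\,C_{n,k}+(n+\rho k)^{\underline{\rho}}\,C_{n,k-1}, \tag{1.1}$$

where $y^{\underline j}$ and $y^{\overline j}$ denote falling and rising factorials. In particular $C_{n,n}=(rn)!/(r^n n!)$. The *$r$th-order Stirling cycle polynomials* are

$$c_n=c_{r,n}(x)=\sum_{k=0}^n C_{n,k}\,x^k .$$

For $r=1$ they are the rising factorials $x^{\overline n}$. For $r=3$ the first few are

$$1,\qquad 2x,\qquad 6x+40x^2,\qquad 24x+420x^2+2240x^3 .$$

### 1.2 Total positivity

For $p\in\mathbb R[x]$ we write $p\succeq0$ if $p$ has nonnegative coefficients. A matrix over $\mathbb R[x]$ is *coefficientwise totally positive* (TP) if all its minors are $\succeq0$. It is TP *of order $m$* if this holds for the minors of size at most $m$. A sequence $(c_n)$ is *coefficientwise Hankel-totally positive* if $(c_{i+j})_{i,j\ge0}$ is TP.

**Conjecture 1.1** (Deb–Sokal [4]). *For every $r\ge1$, the sequence $(c_{r,n}(x))_{n\ge0}$ is coefficientwise Hankel-totally positive.*

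The case $r=1$ follows from a continued fraction of Euler, and the case $r=2$ is proved in [4]. For $r\ge3$ we know of no previous proof of coefficientwise positivity, even at order 2.

Chen and Wang [1] settled the log-concavity conjectures of [4], which concern individual rows. Zhu [13] proved coefficientwise Hankel-total positivity for a large class of polynomials built from sequences of binomial type. In that class the coefficients of $x^n$ form a geometric sequence, so it does not contain the $c_{r,n}$ for $r\ge2$. Finite-order results for two related conjectures are due to Salas [12] and Mao [10].

### 1.3 Statement of main results

**Theorem 1.2 (All $r$).** *For every $r\ge1$, the sequence $(c_{r,n}(x))_{n\ge0}$ is coefficientwise Hankel-totally positive of order 3.*

**Theorem 1.3 (The case $r=3$).**

(a) *The matrix $(c_{3,\,2i+j}(x))_{i,j\ge0}$ is TP. Hence every Hankel minor, of any size, whose row indices have a common parity is $\succeq0$. In particular, the sequences $(c_{3,2n})_{n\ge0}$ and $(c_{3,2n+1})_{n\ge0}$ are coefficientwise Hankel-totally positive.*

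(b) *The sequence $(c_{3,n}(x))_{n\ge0}$ is coefficientwise Hankel-totally positive of order 4.*

These theorems fall short of Conjecture 1.1. They do not cover minors of size at least 4 when $r\ge4$. When $r=3$, they do not cover minors of size at least 5 in which both the rows and the columns have mixed parity. Even and odd subsequences were also treated separately by Deb and Sokal [3] in their work on the Schett polynomials.

The proofs use two forms of one production operator. On polynomials in a variable $N$, define

$$(Pf)(N)=N f(N+1)+x\,(N+1)^{\overline\rho}\,f(N+r). \tag{1.2}$$

On polynomials in a variable $s$, define

$$S=(1-\partial_s)^{-1}=\sum_{i\ge0}\partial_s^i,\qquad \mathcal P=s+x\,S\,s^\rho . \tag{1.3}$$

Throughout, a polynomial appearing in an operator expression acts by multiplication.

**Proposition 1.4 (Production operators).** *We have $c_n=(P^n1)(0)=(\mathcal P^n1)(0)$.*

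The operator $\mathcal P$ is a multiplication operator plus a Volterra operator, and such a sum need not be totally positive. The following identity removes the multiplication operator.

**Proposition 1.5 (Factorization).** *Let $Q_j=S\,(j+xs^\rho)$. For every polynomial $f$ and every $n\ge0$,*

$$(\mathcal P^nf)(0)=(Q_{n-1}\cdots Q_1Q_0\,f)(0).$$

This reduces all Hankel minors of a given size to one determinant. Put

$$\Psi_l=\mathcal P^l1,\qquad D_m=\det\big(\Psi_{l-1}(s_i)\big)_{i,l=1}^m .$$

Let $\mathcal K_m$ be the set of alternating polynomials in $s_1,\dots,s_m$, with coefficients in $\mathbb R[x]$, whose value is $\succeq0$ whenever $0\le s_1\le\cdots\le s_m$. We set $\mathcal K_0=\{p\in\mathbb R[x]: p\succeq0\}$.

**Proposition 1.6 (Criterion).** *If $D_m\in\mathcal K_m$, then every $m\times m$ minor of $(c_{i+j})_{i,j\ge0}$ is $\succeq0$.*

**Proposition 1.7 (The determinants $D_m$).** *We have $D_m\in\mathcal K_m$ in each of the following cases:*

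(a) *$r\le2$ and $m$ is arbitrary;*

(b) *$m\le3$ and $r$ is arbitrary;*

(c) *$m=4$ and $r=3$.*

Propositions 1.6 and 1.7 together give Theorem 1.2 and Theorem 1.3(b). They also give a short proof of the known cases $r=1,2$.

### 1.4 Plan of this paper

Section 2 collects the general facts that we need. Section 3 proves Propositions 1.4 and 1.5. Section 4 proves Theorem 1.3(a), and Section 5 proves Propositions 1.6 and 1.7. Section 6 shows where the two methods stop.

## 2. Preliminaries

By the Cauchy–Binet formula, a product of TP matrices is TP whenever the sums involved are finite. We use this without further mention.

### 2.1 Bidiagonal and tridiagonal matrices

**Lemma 2.1** ([2, Lemma 2.1 and Proposition 2.6]).

(a) *A bidiagonal matrix with entries $\succeq0$ is TP.*

(b) (Tridiagonal comparison theorem.) *If $A$ is tridiagonal and TP, and $D$ is diagonal with entries $\succeq0$, then $A+D$ is TP.*

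### 2.2 Production matrices

Let $\mathbf e=(1,0,0,\dots)$. The output matrix $\mathcal O(M)$ of a row-finite matrix $M$ has $l$th row $\mathbf eM^l$. We need the argument of [2, Section 2.3] with a matrix that changes from step to step.

**Lemma 2.2.** *Let $M_0,M_1,\dots$ be row-finite TP matrices. Then the matrix whose $l$th row is $\mathbf e\,M_{l-1}\cdots M_1M_0$, for $l\ge0$, is TP. In particular, $\mathcal O(M)$ is TP whenever $M$ is.*

*Proof.* Let $G^{(j)}$ have $l$th row $\mathbf e\,M_{j+l-1}\cdots M_j$. Then

$$G^{(j)}=\begin{pmatrix}1&0\\0&G^{(j+1)}\end{pmatrix}\begin{pmatrix}\mathbf e\\ M_j\end{pmatrix}.$$

Each minor of the second factor is $0$, $1$ or a minor of $M_j$. Induction on $p$ now shows that the first $p$ rows of every $G^{(j)}$ form a TP matrix. $\square$

### 2.3 Reduction to the initial columns

The use of Schur alternants for Hankel minors is standard; see for instance [13, Section 2].

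**Lemma 2.3.** *Every $m\times m$ minor of a Hankel matrix $(c_{i+j})$ is a linear combination, with nonnegative integer coefficients, of minors on the columns $0,1,\dots,m-1$.*

*Proof.* For $\mathbf n=(n_1<\cdots<n_m)$ put $A_{\mathbf n}=\det(z_i^{n_j})$, and let $\Delta=A_{(0,\dots,m-1)}$. Let $L$ be the linear map sending $z_1^{k_1}\cdots z_m^{k_m}$ to $c_{k_1}\cdots c_{k_m}$. Expanding the determinants gives

$$L(A_{\mathbf n}A_{\mathbf n'})=m!\,\det(c_{n_i+n'_j}).$$

The quotients $A_{\mathbf n}/\Delta$ are the Schur polynomials, and a product of two of them is a nonnegative integer combination of Schur polynomials [9, Sections I.3 and I.9]. Hence $A_{\mathbf n}A_{\mathbf n'}$ is a nonnegative integer combination of products $A_{\mathbf n''}\Delta$. Now apply $L$. $\square$

### 2.4 The cone $\mathcal K_m$

Part (c) below is the classical total positivity of the one-sided exponential kernel [8].

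**Lemma 2.4.** *Let $m\ge1$ and $\omega\in\mathcal K_m$.*

(a) *We have $\omega(0,s_2,\dots,s_m)\in\mathcal K_{m-1}$.*

(b) *We have $\omega\prod_{i=1}^m(j+xs_i^\rho)\in\mathcal K_m$ for every $j\ge0$.*

(c) *Applying $S$ to $\omega$ in each variable gives an element of $\mathcal K_m$.*

*Proof.* Parts (a) and (b) are immediate. For (c), integration by parts gives

$$(Sf)(s)=\int_s^\infty e^{s-\sigma}f(\sigma)\,d\sigma .$$

For $s_1\le\cdots\le s_m$, the result of applying $S$ in each variable is therefore $e^{s_1+\cdots+s_m}$ times the integral of $e^{-\sigma_1-\cdots-\sigma_m}\omega(\sigma)$ over $\prod_i[s_i,\infty)$.

The region $\sigma_1\ge s_2$ contributes zero, because the integrand is antisymmetric in $\sigma_1,\sigma_2$. So we may restrict $\sigma_1$ to $[s_1,s_2]$. In the same way we restrict $\sigma_2$ to $[s_2,s_3]$, and so on. On the remaining region we have $0\le\sigma_1\le\cdots\le\sigma_m$, so the integrand is $\succeq0$. $\square$

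## 3. The production operators

### 3.1 Proof of Proposition 1.4

We first claim that, for every polynomial $f(N)$,

$$(P^nf)(0)=\sum_kC_{n,k}\,x^k f(n+\rho k). \tag{3.1}$$

This is clear for $n=0$. Assume it for $n$ and replace $f$ by $Pf$. By (1.2), the term $x^kf(n+1+\rho k)$ acquires the coefficient

$$(n+\rho k)\,C_{n,k}+(n+\rho k-\rho+1)^{\overline\rho}\,C_{n,k-1},$$

which equals $C_{n+1,k}$ by (1.1). This proves (3.1). Taking $f=1$ gives $c_n=(P^n1)(0)$.

Now let $\Gamma$ be the $\mathbb R[x]$-linear map with $\Gamma(s^j)=N^{\overline j}$. It satisfies $\Gamma1=1$ and $(\Gamma f)(0)=f(0)$. The identities

$$N^{\overline{j+1}}=N\,(N+1)^{\overline j},\qquad (N+1)^{\overline j}-j\,(N+1)^{\overline{j-1}}=N^{\overline j}$$

give, respectively,

$$\Gamma(sf)(N)=N\,(\Gamma f)(N+1),\qquad \Gamma(Sf)(N)=(\Gamma f)(N+1).$$

It follows that $\Gamma\mathcal P=P\,\Gamma$. Hence $(\mathcal P^n1)(0)=(P^n1)(0)$. $\square$

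### 3.2 Proof of Proposition 1.5

Put $a(s)=xs^\rho$ and let $t$ be a further indeterminate. With all operators acting on the variable $s$, define

$$f_n(s,t)=(\mathcal P-t)^nf,\qquad u_n(s,t)=S(af_n),\qquad g_n(s)=f_n(s,s).$$

Then $g_0=f$ and $g_n(0)=(\mathcal P^nf)(0)$. Since $f_{n+1}=(s-t)f_n+u_n$, we have

$$g_{n+1}(s)=u_n(s,s). \tag{3.2}$$

The definitions also give

$$(1-\partial_s)u_n=af_n,\qquad -\partial_tu_n=n\,u_{n-1},$$

where the last expression is zero for $n=0$. Differentiating (3.2), we obtain

$$g_{n+1}-g_{n+1}'=a\,g_n+n\,u_{n-1}(s,s)=(n+a)\,g_n .$$

Thus $g_{n+1}=Q_ng_n$, and so $g_n=Q_{n-1}\cdots Q_0f$. Evaluating at $s=0$ completes the proof. $\square$

## 4. Total positivity for $r=3$: Proof of Theorem 1.3(a)

In this section $r=3$. Let $V$ be the shift $f(N)\mapsto f(N+1)$, and let $E=V^2$. For $j\ge0$ define

$$T_j=(N+j)+x\,(N+j+1)(N+j+2)\,E .$$

Then $P=T_0V$ and $VT_j=T_{j+1}V$. Since $V1=1$, it follows that

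$$P^l1=T_0T_1\cdots T_{l-1}1,\qquad P^2=T_0T_1E . \tag{4.1}$$

The key observation is that $(N+j+2)E=E\,(N+j)$, so that $T_j$ factors:

$$T_j=\big[\,1+x\,(N+j+1)\,E\,\big]\,(N+j). \tag{4.2}$$

### 4.1 The production matrices

We use the binomial basis of step two,

$$e_0=1,\qquad e_k(N)=N(N-2)\cdots(N-2k+2).$$

It satisfies $e_k(0)=\delta_{k0}$ and

$$(N+j)\,e_k=e_{k+1}+(2k+j)\,e_k,\qquad Ee_k=e_k+2k\,e_{k-1}. \tag{4.3}$$

For an operator $A$, let $[A]$ be the matrix whose $k$th row lists the coordinates of $Ae_k$. With this convention $[AB]=[B][A]$.

**Proposition 4.1.** *The matrices $[T_j]$, for $j\ge0$, and $[P^2]$ are banded and TP.*

*Proof.* By (4.3), the matrix $U_j=[N+j]$ is upper-bidiagonal and $L=[E]$ is lower-bidiagonal, both with nonnegative entries. They are TP by Lemma 2.1(a). Hence $xLU_{j+1}$ is tridiagonal and TP. By the tridiagonal comparison theorem, $I+xLU_{j+1}$ is TP as well. Equations (4.2) and (4.1) now give

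$$[T_j]=U_j\,(I+xLU_{j+1}),\qquad [P^2]=L\,[T_1]\,[T_0],$$

and these are products of banded TP matrices. $\square$

### 4.2 Completion of the proof

Let $G$ be the matrix whose $l$th row lists the coordinates of $P^l1$. By (4.1), this row is $\mathbf e\,[T_{l-1}]\cdots[T_0]$. So $G$ is TP by Proposition 4.1 and Lemma 2.2.

Evaluation at $N=0$ extracts the coefficient of $e_0$. Proposition 1.4 therefore gives

$$c_{2i+l}=(P^{2i}P^l1)(0)=\sum_kG_{l,k}\,\big([P^2]^i\big)_{k,0}.$$

In matrix form,

$$(c_{2i+l})_{i,l\ge0}=\mathcal O\big([P^2]^{\mathsf T}\big)\;G^{\mathsf T}.$$

Both factors are TP, so their product is TP.

This matrix consists of the even-numbered rows of the Hankel matrix. Deleting its zeroth column gives the odd-numbered rows. The Hankel matrices of the even and odd subsequences are its submatrices on the even and odd columns, respectively. $\square$

## 5. Total positivity for general $r$

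### 5.1 The criterion: Proof of Proposition 1.6

By Lemma 2.3, it suffices to treat a minor on rows $n_1<\cdots<n_m$ and columns $0,\dots,m-1$. Propositions 1.4 and 1.5 give

$$c_{n+l}=(\mathcal P^n\Psi_l)(0)=(Q_{n-1}\cdots Q_0\Psi_l)(0).$$

By multilinearity, the minor is obtained from $D_m$ by applying $Q_{n_i-1}\cdots Q_0$ in the variable $s_i$ and then setting $s_i=0$, for each $i$.

Operations in different variables commute, so we may carry them out in stages $j=0,1,\dots,n_m$. At the start of stage $j$, the surviving variables are the $s_i$ with $n_i\ge j$. The stage has two steps.

1. If the first surviving variable has $n_i=j$, set it to zero.
2. Apply $Q_j$ in every variable that still survives.

By Lemma 2.4(a), step 1 maps $\mathcal K_p$ into $\mathcal K_{p-1}$. By Lemma 2.4(b,c), step 2 maps $\mathcal K_p$ into itself. We start from $D_m\in\mathcal K_m$, so the minor lies in $\mathcal K_0$. $\square$

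### 5.2 Proof of Proposition 1.7(a,b)

Write $\Delta=\prod_{i<j}(s_j-s_i)$.

**(a)** If $r\le2$, then $\Psi_l$ has degree $l$ in $s$. Its leading coefficient is $1$ for $r=1$, and $(1+x)^l$ for $r=2$. Thus $D_m$ equals $\Delta$ or $(1+x)^{\binom m2}\Delta$.

**(b)** We may assume that $\rho\ge2$. Put

$$b=Ss^\rho=\sum_{p=0}^\rho b_ps^p,\qquad b_p=\rho!/p!,$$

and also $u=Ss^{\rho+1}$ and $v=S(s^\rho b)$. Then

$$\Psi_0=1,\qquad \Psi_1=s+xb,\qquad \Psi_2=s^2+x\,(sb+u)+x^2v .$$

The cases $m=1,2$ are immediate, since $\Psi_1$ has nonnegative coefficients.

For $m=3$, let $\langle f,g\rangle$ be the determinant with rows $(1,f(s_i),g(s_i))$, $i=1,2,3$. All inequalities below are for $0\le s_1\le s_2\le s_3$. If $f=\sum f_ps^p$ and $g=\sum g_ps^p$, then

$$\langle f,g\rangle=\sum_{1\le p<q}(f_pg_q-f_qg_p)\,\langle s^p,s^q\rangle. \tag{5.1}$$

Each $\langle s^p,s^q\rangle$ here is $\Delta$ times a Schur polynomial, hence nonnegative. Bilinearity gives

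$$\begin{aligned}D_3={}&\langle s,s^2\rangle+x\big(\langle s,sb+u\rangle+\langle b,s^2\rangle\big)\\&+x^2\big(\langle s,v\rangle+\langle b,sb\rangle+\langle b,u\rangle\big)+x^3\langle b,v\rangle .\end{aligned}$$

*The coefficients of $x^0$, $x^2$ and $x^3$.* By (5.1), $\langle s,g\rangle\ge0$ whenever $g$ has nonnegative coefficients. This handles $\langle s,s^2\rangle$ and $\langle s,v\rangle$.

The coefficient of $s^p$ in $sb$ is $p\,b_p$ for $p\le\rho$, and $b$ has degree $\rho$. So (5.1) gives $\langle b,sb\rangle\ge0$.

Next, let $g$ have nonnegative coefficients and be divisible by $s^\rho$. The derivatives

$$(Sg)^{(i)}(0)=\sum_{j\ge i}g^{(j)}(0) \tag{5.2}$$

are then all equal for $0\le i\le\rho$. Hence $Sg=\kappa b+w$, where $\kappa$ is a constant and $w$ has nonnegative coefficients and is divisible by $s^{\rho+1}$. By (5.1), $\langle b,Sg\rangle=\langle b,w\rangle\ge0$. This handles $\langle b,u\rangle$ and $\langle b,v\rangle$.

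*The coefficient of $x$.* For $1\le p\le\rho$, the coefficient of $s^{p+1}$ in $sb+u$ is

$$b_p\Big(1+\frac{\rho+1}{p+1}\Big)\ge2b_p .$$

Therefore

$$\langle s,sb+u\rangle+\langle b,s^2\rangle\ \ge\ \sum_{p=1}^\rho b_p\,\big(2\langle s,s^{p+1}\rangle+\langle s^p,s^2\rangle\big).$$

The terms $p=1,2$ are nonnegative. For $p\ge3$, let $h_k$ be the complete homogeneous symmetric polynomial in $s_1,s_2,s_3$. The Jacobi–Trudi identity gives

$$\langle s,s^{p+1}\rangle=\Delta\,h_{p-1},\qquad \langle s^2,s^p\rangle=\Delta\,(h_1h_{p-2}-h_{p-1}).$$

So the $p$th term equals $b_p\,\Delta\,(3h_{p-1}-h_1h_{p-2})$. Every monomial occurs in $h_1h_{p-2}$ with coefficient at most 3, so this term is nonnegative. Hence $D_3\in\mathcal K_3$. $\square$

### 5.3 Proof of Proposition 1.7(c)

Let $r=3$ and $\psi_l(i)=\Psi_l^{(i)}(0)$. By (1.3),

$$\psi_{l+1}(i)=i\,\psi_l(i-1)+x\sum_{j\ge\max(i,2)}j(j-1)\,\psi_l(j-2).$$

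The values for $i\ge1$ are as follows, and they all vanish for $i>6$.

| $i$ | $\psi_1(i)$ | $\psi_2(i)$ | $\psi_3(i)$ |
|---|---|---|---|
| 1 | $1+2x$ | $8x+40x^2$ | $30x+460x^2+2240x^3$ |
| 2 | $2x$ | $2+10x+40x^2$ | $40x+500x^2+2240x^3$ |
| 3 | 0 | $12x+36x^2$ | $6+54x+528x^2+2160x^3$ |
| 4 | 0 | $24x^2$ | $72x+504x^2+1920x^3$ |
| 5 | 0 | 0 | $360x^2+1440x^3$ |
| 6 | 0 | 0 | $720x^3$ |

Let $M_{ijk}$ be the minor of this table on the rows $i<j<k$. By Cauchy–Binet,

$$D_4=\sum_{1\le i<j<k}\frac{M_{ijk}}{i!\,j!\,k!}\,\det\big(1,\,s_a^i,\,s_a^j,\,s_a^k\big)_{a=1}^4 .$$

Each determinant on the right belongs to $\mathcal K_4$. It therefore suffices to show that every $M_{ijk}$ is $\succeq0$.

If $k\ge5$, then $M_{ijk}$ is $\psi_3(k)$ times a $2\times2$ minor of the first two columns. That minor is $2+14x+44x^2$ for $(i,j)=(1,2)$, and $\psi_1(i)\psi_2(j)$ otherwise. The four remaining minors are

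$$\begin{aligned}
M_{123}&=12+192x+1596x^2+6408x^3+6912x^4+11520x^5,\\
M_{124}&=144x+2016x^2+13104x^3+36576x^4+28800x^5,\\
M_{134}&=(1+2x)\,q,\\
M_{234}&=2x\,q,
\end{aligned}$$

where $q=720x^2+7344x^3+28512x^4+17280x^5$. $\square$

## 6. Limits of the two methods

For general $r$, the factor corresponding to the bracket in (4.2) is $1+x\,(N+j+1)^{\overline{\rho-1}}\,V^\rho$. In the binomial basis of step $\rho$ it has $\rho-1$ superdiagonals. The tridiagonal comparison theorem therefore no longer applies once $r\ge4$.

The criterion of Proposition 1.6 also gives nothing further for these values of $r$.

**Proposition 6.1.** *If $r\ge4$, then $D_4\notin\mathcal K_4$.*

*Proof.* Since $\rho\ge3$, equation (5.2) gives $\Psi_{l+1}\equiv s\Psi_l+c_{l+1}e^s \pmod{s^4}$. Hence

$$e^{-s}\Psi_l\equiv s^le^{-s}+\sum_{i=1}^lc_i\,s^{l-i}\pmod{s^4}.$$

The value of $D_4/\Delta$ at the origin is $\det([s^j]\Psi_l)_{j,l=0}^3$. This determinant is unchanged when every $\Psi_l$ is multiplied by $e^{-s}$, so it equals

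$$\det\begin{pmatrix}1&c_1&c_2&c_3\\-1&1&c_1&c_2\\ \tfrac12&-1&1&c_1\\-\tfrac16&\tfrac12&-1&1\end{pmatrix}.$$

Only the two off-diagonal $2\times2$ blocks contribute to the coefficient of $x^4$, which is $(C_{2,2}^2-C_{1,1}C_{3,3})/12$. It is negative, because

$$\frac{C_{1,1}C_{3,3}}{C_{2,2}^2}=\frac23\prod_{i=1}^r\frac{2r+i}{r+i}\ \ge\ \Big(\frac32\Big)^{r-1}>1 .$$

So the coefficient of $x^4$ in $D_4$ is negative at points $0<s_1<\cdots<s_4$ near the origin. $\square$

This does not contradict Conjecture 1.1. The Hankel minors are weighted integrals of $D_4$, and the negativity found here is local. The next case to decide is the following.

**Problem 6.2.** *For $r=3$, prove that the Hankel minors of size at least 5 whose rows and columns both have mixed parity are $\succeq0$.*
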